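\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}(1)}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1}}

\begin{document}

\title{Conservation Laws with the Same Smooth Solutions:\\
Sharp $L^1$ Estimates for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
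\noindent Take two strictly hyperbolic systems of conservation laws on the line that have the same classical solutions, and a common datum of small total variation. We show that the $L^1$ distance between the two solutions at time $t$ is bounded by the squared $L^2$ distance of the datum from the functions with Lipschitz constant of order $1/t$. Neither genuine nonlinearity nor an entropy is required. In particular, the distance is at most a multiple of $t$ times the cubic variation of the datum, and it stays bounded in time for $L^2$ data. For systems with Riemann coordinates we prove a one--sided estimate and, under a sign condition, a matching lower bound. This determines the order of the error in the isentropic approximation of the Euler equations, for every small datum and at every time.
\end{abstract}

\section{Introduction}

We compare the solutions to two $n\times n$ Cauchy problems in one space dimension,
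\begin{equation}\label{eq:two}
\begin{cases}\partial_t g(u)+\partial_x f(u)=0\\ u(0,x)=u_o(x)\end{cases}
\qquad\text{and}\qquad
\begin{cases}\partial_t \tilde g(u)+\partial_x \tilde f(u)=0\\ u(0,x)=u_o(x),\end{cases}
\end{equation}
whose common datum is close to a state $\bar u$ and has small total variation. The systems are linked by
\begin{equation}\label{eq:same}
(Dg)^{-1}Df=(D\tilde g)^{-1}D\tilde f ,
\end{equation}
so that only shocks can tell them apart. Calling $S$ and $\tilde S$ their semigroups, we look for the size of
\[
\E_t(u_o)=\|S_tu_o-\tilde S_tu_o\|_{L^1(\R)} .
\]

The model case comes from gas dynamics. The equations for mass and momentum,
\begin{equation}\label{eq:mm}
\partial_t\rho+\partial_x(\rho v)=0,\qquad
\partial_t(\rho v)+\partial_x\big(\rho v^2+p(\rho,s)\big)=0,
\end{equation}
can be completed by the conservation of either energy or entropy:
\begin{gather}
\partial_t\big(\tfrac12\rho v^2+\rho e\big)+\partial_x\big((\tfrac12\rho v^2+\rho e+p)\,v\big)=0,\label{eq:en}\\
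\partial_t(\rho s)+\partial_x(\rho v s)=0.\label{eq:ent}
\end{gather}
The first choice gives the Euler equations. The second reduces to the isentropic $p$--system when the initial entropy is constant.

Saint-Raymond~\cite{SR} estimated the error of the isentropic approximation by $C\,t\,\tv(u_o)^3$; see~\cite{GZ} for a related comparison with source terms. Colombo and Guerra~\cite[Theorem~2.1]{CG} treated any pair~\eqref{eq:two} whose fields are genuinely nonlinear or linearly degenerate. They proved, in a localized form, that
\begin{equation}\label{eq:CG}
\E_t(u_o)\le C\,t\,\tv(u_o)\,(\diam u)^2 ,
\end{equation}
where $\diam u$ is the diameter of the range of the solution. When Riemann coordinates exist, they replaced $\tv(u_o)$ by the total strength of the negative waves. To our knowledge, these are the best estimates available for~\eqref{eq:two}. All of them grow linearly in time.

Assuming only strict hyperbolicity, we prove below that
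\begin{equation}\label{eq:intro1}
\E_t(u_o)\le C\inf\big\{\|u_o-z\|_{L^2}^2\colon \mathrm{Lip}(z)\le 1/(Ct)\big\}.
\end{equation}
It follows that
\begin{equation}\label{eq:intro2}
\E_t(u_o)\le C\min\big\{t\,V_3(u_o),\ \|u_o-\bar u\|_{L^2}^2\big\},
\end{equation}
where $V_3$ is the cubic variation. The first bound in~\eqref{eq:intro2} contains~\eqref{eq:CG}, and the second does not depend on time.

If there are Riemann coordinates, only a one--sided Lipschitz constraint is needed in~\eqref{eq:intro1}, and only on the genuinely nonlinear families. Under a sign condition, the resulting expression also bounds $\E_t(u_o)$ \emph{from below}, for each datum and each time. The same two--sided estimate holds for the isentropic approximation. An example shows that one--sided bounds, including the one in~\cite{CG}, can fail without Riemann coordinates.

The proofs rest on the vanishing viscosity theory of Bianchini and Bressan~\cite{BB}. We first compare $\E_t$ with the viscous dissipation, through the semigroup error formula that is applied in~\cite{CG} to front tracking. To get~\eqref{eq:intro1} we adapt the relative entropy method of Dafermos~\cite{D79} and DiPerna~\cite{DP79}. That method and its recent developments, such as~\cite{CFK,CKV}, need a convex entropy. We use approximate entropies instead, with weights in the spirit of~\cite{BLY}. For the one--sided estimates we follow in time the $L^2$ distance of each Riemann coordinate from a moving convex set. The closest precedent we know is due to Serre~\cite{Se}, who showed that the $L^2$ distance from the monotone functions does not increase along solutions to scalar laws.

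The general statements are in Section~\ref{sec:main}. Section~\ref{sec:euler} deals with gas dynamics and Section~\ref{sec:ex} with the counterexample. Proofs are collected in Section~\ref{sec:proofs}.

\section{Main Result}\label{sec:main}

Let $\Omega\subseteq\R^n$ be open and fix $\bar u\in\Omega$. We use the following conditions.
\begin{description}
\item[(H1)] The maps $f,g,\tilde f,\tilde g\colon\Omega\to\R^n$ are smooth, and $g,\tilde g$ are diffeomorphisms onto their images. The matrix $A=(Dg)^{-1}Df$ has real eigenvalues $\lambda_1<\dots<\lambda_n$. We call $r_1,\dots,r_n$ its unit right eigenvectors and $l_1,\dots,l_n$ the dual basis.
\item[(H2)] Identity~\eqref{eq:same} holds in $\Omega$.
\item[(H3)] Near $\bar u$ there are coordinates $w_1,\dots,w_n$ with $Dw_i\cdot r_j=0$ for $i\ne j$, and each field is genuinely nonlinear or linearly degenerate. We call $\G$ the set of genuinely nonlinear families and scale $w_i$ so that $\partial\lambda_i/\partial w_i=1$ at $\bar u$ for $i\in\G$.
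\item[(H4)] There is $\ell\in\R^n$ such that $\ell\cdot\Delta_i>0$ for all $i\in\G$, where
\[
\Delta_i=\big[(D\tilde g)^{-1}D^2\tilde g-(Dg)^{-1}D^2g\big](r_i,r_i)\quad\text{at }\bar u .
\]
\end{description}
The vectors $\Delta_i$ already appear in the constant of~\cite[Proposition~2.3]{CG}. In the scalar case, \textbf{(H4)} reads $\tilde g''/\tilde g'\neq g''/g'$ at $\bar u$.

Let $\U_\delta$ be the set of right continuous functions with $\|u-\bar u\|_{L^\infty}<\delta$ and $\tv(u)<\delta$. Under \textbf{(H1)} and \textbf{(H2)}, each system in~\eqref{eq:two}, written in its own conserved variables, generates an $L^1$--Lipschitz semigroup of vanishing viscosity solutions~\cite[Theorem~1]{BB}. Read in the variable $u$, these are $S$ and $\tilde S$. Their domains contain $\U_\delta$ for small $\delta$. If the fields are genuinely nonlinear or linearly degenerate, they are the Standard Riemann Semigroups used in~\cite{CG}.

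For $u\colon\R\to\R^n$, $w\colon\R\to\R$ and $t>0$, define
\begin{align*}
\Theta_t(u)&=\inf\big\{\|u-z\|_{L^2}^2\colon \mathrm{Lip}(z)\le 1/t\big\},\\
\Theta^-_t(w)&=\inf\big\{\|w-z\|_{L^2}^2\colon x\mapsto z(x)+x/t\text{ is nondecreasing}\big\}.
\end{align*}
Both are nondecreasing in $t$. For a single downward jump of size $\sigma$, both equal $t\sigma^3/12$.

\begin{theorem}\label{thm:main}
Let \textbf{(H1)} and \textbf{(H2)} hold and fix $K>1$. There are $\delta,C>0$ such that, for all $u_o\in\U_\delta$ and all $t>0$:
\begin{enumerate}
\item Without further assumptions,
\begin{equation}\label{eq:m1}
\E_t(u_o)\le C\,\Theta_{Ct}(u_o).
\end{equation}
\item If \textbf{(H3)} holds, then
\begin{equation}\label{eq:m2}
\E_t(u_o)\le C\sum_{i\in\G}\Theta^-_{Kt}\big(w_i(u_o)\big).
\end{equation}
\item If \textbf{(H3)} and \textbf{(H4)} hold, then
\begin{equation}\label{eq:m3}
\E_t(u_o)\ge \frac1C\sum_{i\in\G}\Theta^-_{t/K}\big(w_i(u_o)\big).
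\end{equation}
\end{enumerate}
\end{theorem}

To derive more explicit bounds, introduce the cubic variations on an interval $I$,
\[
V_3(u;I)=\sup\sum_j|u(x_j)-u(x_{j+1})|^3,\qquad
V_3^-(w;I)=\sup\sum_j\big([w(x_j)-w(x_{j+1})]^+\big)^3,
\]
where the suprema are over finite increasing sequences in $I$. We omit $I$ when $I=\R$. Let $\hat\lambda$ bound the propagation speed of both semigroups, which is finite by~\cite[\S~12]{BB}. For $-\infty\le a<b\le+\infty$, set $I_t=\left]a+\hat\lambda t,\,b-\hat\lambda t\right[$.

\begin{corollary}\label{cor:main}
Let \textbf{(H1)} and \textbf{(H2)} hold. There are $\delta,C>0$ such that, for $u_o\in\U_\delta$ and $t>0$,
\begin{align}
\int_{I_t}|S_tu_o-\tilde S_tu_o|\,dx&\le C\,t\,V_3(u_o;I_0),\label{eq:c1}\\
\E_t(u_o)&\le C\,\|u_o-\bar u\|_{L^2}^2.\label{eq:c2}
\end{align}
Under \textbf{(H3)},
\begin{equation}\label{eq:c3}
\int_{I_t}|S_tu_o-\tilde S_tu_o|\,dx\le C\,t\sum_{i\in\G}V_3^-\big(w_i(u_o);I_0\big).
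\end{equation}
Under \textbf{(H3)} and \textbf{(H4)}, if $u_o-\bar u\in L^2$,
\begin{equation}\label{eq:c4}
\liminf_{t\to+\infty}\E_t(u_o)\ge\frac1C\sum_{i\in\G}\|w_i(u_o)-w_i(\bar u)\|_{L^2}^2 .
\end{equation}
\end{corollary}

\begin{remark}
Since $V_3(u_o;I_0)\le\tv(u_o;I_0)\,(\diam u_o(I_0))^2$, estimate~\eqref{eq:c1} implies item~3 of~\cite[Theorem~2.1]{CG}. In the same way, \eqref{eq:c3} implies item~4. Indeed, the negative variation of $w_i(u_o)$, $i\in\G$, is bounded by a multiple of the total strength of the negative waves in $u_o$, because $w_i$ does not decrease across rarefactions or contact discontinuities.
\end{remark}

\begin{remark}
Without \textbf{(H3)} we do not obtain a lower bound in terms of the datum. However, if $\ell\cdot\Delta_i>0$ for all $i=1,\dots,n$, then a linear combination of the components of $\tilde g$ is a strictly convex entropy for the first system. For data that are constant near $\pm\infty$, Lemma~\ref{lem:comp} then shows that $\E_t(u_o)$ is comparable, from above and below, to the amount of this entropy dissipated up to time $t$.
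\end{remark}

\section{The Error in the Isentropic Approximation}\label{sec:euler}

Fix $(\bar\rho,\bar v,\bar s)$ with $\bar\rho>0$. On the equation of state we require:
\begin{description}
\item[(e)] The internal energy $e=e(\rho,s)$ is smooth and $\partial_se>0$.
\item[(p)] The pressure is $p=\rho^2\partial_\rho e$, and $\partial_\rho p>0$.
\end{description}
Let $S^{2\times2}$ be the semigroup of~\eqref{eq:mm} with $s=\bar s$, and let $\tilde S^{3\times3}$ be that of the Euler equations~\eqref{eq:mm}--\eqref{eq:en}. The error of the isentropic approximation is
\[
\E^{\rm is}_t=\big\|\big(S^{2\times2}_t(\rho_o,v_o),\bar s\big)-\tilde S^{3\times3}_t(\rho_o,v_o,\bar s)\big\|_{L^1}.
\]
With the sound speed $c(\rho)=\sqrt{\partial_\rho p(\rho,\bar s)}$, set
\[
w_{1}=\Gamma\Big(v-\int_{\bar\rho}^\rho\frac{c(r)}r\,dr\Big),\qquad
w_{2}=\Gamma\Big(v+\int_{\bar\rho}^\rho\frac{c(r)}r\,dr\Big),\qquad
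\Gamma=\frac12\Big(1+\frac{\bar\rho\,c'(\bar\rho)}{c(\bar\rho)}\Big).
\]

\begin{theorem}\label{thm:euler}
Let \textbf{(e)} and \textbf{(p)} hold and fix $K>1$. There are $\delta,C>0$ such that, if $\|(\rho_o,v_o)-(\bar\rho,\bar v)\|_{L^\infty}<\delta$ and $\tv(\rho_o,v_o)<\delta$, then for all $t>0$
\begin{equation}\label{eq:e1}
\E^{\rm is}_t\le C\min\big\{t\,V_3(\rho_o,v_o),\ \|(\rho_o,v_o)-(\bar\rho,\bar v)\|_{L^2}^2\big\}.
\end{equation}
If moreover $\partial^2_{\rho\rho}(\rho\,p)>0$, then
\begin{equation}\label{eq:e2}
\frac1C\sum_{i=1}^2\Theta^-_{t/K}\big(w_i(\rho_o,v_o)\big)\le\E^{\rm is}_t\le C\sum_{i=1}^2\Theta^-_{Kt}\big(w_i(\rho_o,v_o)\big).
\end{equation}
In this case $\liminf_{t\to+\infty}\E^{\rm is}_t\ge C^{-1}\|(\rho_o,v_o)-(\bar\rho,\bar v)\|_{L^2}^2$ whenever this norm is finite.
\end{theorem}

Thus, for a localized disturbance, the error saturates at a level comparable to the initial acoustic energy.

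For data with variable entropy, \eqref{eq:m1}, \eqref{eq:c1} and~\eqref{eq:c2} apply to the two completions~\eqref{eq:en} and~\eqref{eq:ent} of~\eqref{eq:mm}. All the upper bounds of Section~\ref{sec:main} also apply to the pair in~\cite[Section~4]{CG}, where speed is conserved in place of momentum. There $\Delta_1=-\Delta_2$, so \textbf{(H4)} fails and we claim no lower bound.

\section{A System without Riemann Coordinates}\label{sec:ex}

Let $n=3$, $\bar u=0$, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the canonical basis. Set
\begin{equation}\label{eq:ex}
\begin{gathered}
\Phi(u)=\tfrac12(u_3^2-u_1^2)+\tfrac16(u_1^3+u_2^3+u_3^3)+u_1u_2u_3,\\
g=u,\qquad f=\nabla\Phi,\qquad \tilde g=u+\tfrac12|u|^2\,\mathbf e_1,\qquad \tilde f=f+(u\cdot f-\Phi)\,\mathbf e_1 .
\end{gathered}
\end{equation}
Then $D\tilde f=D\tilde g\,Df$. At the origin, $A=\mathrm{diag}(-1,0,1)$, $r_i=\mathbf e_i$ and $D\lambda_i\cdot r_i=1$. Hence \textbf{(H1)} and \textbf{(H2)} hold near $0$, and all fields are genuinely nonlinear.

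\begin{proposition}\label{prop:ex}
For the pair~\eqref{eq:ex} and every small $\delta>0$ there is a piecewise constant $u_o\in\U_\delta$ with two jumps, each solved by a single rarefaction, such that $\lim_{t\to+\infty}\E_t(u_o)/t>0$.
\end{proposition}

This datum contains no negative waves. Therefore the existence of Riemann coordinates cannot be dropped from item~4 of~\cite[Theorem~2.1]{CG}, and no bound that ignores rarefactions can replace~\eqref{eq:m1} in general.

\section{Proofs}\label{sec:proofs}

We take $g(u)$ as the new unknown, so that $g=\mathrm{Id}$, $A=Df$ and $D\tilde f=D\tilde g\,A$. This only affects the constants. Concerning $\Theta_t$, projecting a competitor $z$ on the closed ball of center $\bar u$ and radius $\delta$ increases neither $\mathrm{Lip}(z)$ nor $\|u_o-z\|_{L^2}$, and the result can be composed with $g$. The vectors $\Delta_i$ get multiplied by $Dg(\bar u)$ and by positive factors, so \textbf{(H4)} is preserved.

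Differentiating $D\tilde f=D\tilde g\,Df$ shows that $D^2\tilde g(A\,\cdot\,,\cdot)$ is symmetric. Hence
\begin{equation}\label{eq:diag}
D^2\tilde g(r_i,r_j)=0\qquad\text{for }i\ne j.
\end{equation}

From now on, the final time is called $T$. The constants $C,c>0$ and the bounds in $\OO$ do not depend on $\delta$, $T$, $u_o$ or the viscosity $\eps$, and $\delta$ is reduced finitely many times. By $o(1)$ we mean a term that vanishes as $\eps\to0$ with everything else fixed.

We need two facts from~\cite{BB} on the system $u_t+f(u)_x=\eps u_{xx}$.
\begin{description}
\item[(V1)] \cite[Theorem~1, \S~2, \S~12]{BB}. For data near $\bar u$ with small total variation there is a global solution $S^\eps_tu_o$. Uniformly in $\eps$ and $t$, it satisfies $\tv(S^\eps_tu_o)\le C\tv(u_o)$ and
\[
\|S^\eps_tu_o-S^\eps_{t'}u_o'\|_{L^1}\le L\big(\|u_o-u_o'\|_{L^1}+|t-t'|+|\sqrt{\eps t}-\sqrt{\eps t'}|\big).
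\]
By parabolic regularity it is smooth, with space derivatives bounded in $L^1\cap L^\infty$ locally uniformly in $t>0$. As $\eps\to0$, it converges to $S_tu_o$ in $L^1_{\rm loc}$. If $u_o$ is constant near $\pm\infty$, the tails are exponentially small and the convergence is in $L^1$.

\item[(V2)] \cite[\S\S~4--10]{BB}, after rescaling. There is $\hat t=\hat t(\delta)>0$ such that, for $u_o\in\U_\delta$, the function $u^\eps(t)=S^\eps_{t+\eps\hat t}\,u_o$ satisfies for all $t\ge0$
\begin{gather*}
u^\eps_x=\sum_k\alpha_k\,r_k^\eps,\qquad
\partial_t\alpha_k+\partial_x(\lambda^\eps_k\alpha_k)-\eps\,\partial^2_{xx}\alpha_k=\psi_k,\\
|r^\eps_k-r_k(u^\eps)|\le C\eps|\alpha_k|\le C\delta^2,\qquad
|\lambda_k^\eps-\lambda_k(\bar u)|\le C\delta,\\
\|\alpha_k(t)\|_{L^1}\le C\delta,\qquad
\int_0^\infty\!\!\int|\psi_k|\,dx\,dt\le C\delta^2 .
\end{gather*}
Each $\alpha_k$ is a $C^{1,1}$ function of $(u^\eps,u^\eps_x,u^\eps_{xx})$.
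\end{description}
By \textbf{(V1)}, $u^\eps(0)-u_o\to0$ in $L^1$ and in $L^2$, and $u^\eps(T)\to S_Tu_o$. We write $u$ for $u^\eps$ and set
\[
\D^\eps=\eps\int_0^T\!\!\int|u_x|^2\,dx\,dt<+\infty,\qquad\quad
\Sigma_i=\sum_{k\ne i}|l_k(u)\cdot u_x| .
\]

\begin{lemma}\label{lem:comp}
Under \textbf{(H1)} and \textbf{(H2)}, $\E_T(u_o)\le C\liminf_{\eps\to0}\D^\eps$. If $u_o$ is constant near $\pm\infty$, then
\begin{equation}\label{eq:mass}
\lim_{\eps\to0}\ \eps\int_0^T\!\!\int D^2\tilde g(u)(u_x,u_x)\,dx\,dt=\int\big(\tilde g(\tilde S_Tu_o)-\tilde g(S_Tu_o)\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde F=\tilde f\circ\tilde g^{-1}$. The function $y=\tilde g(u)$ solves
\begin{equation}\label{eq:y}
y_t+\tilde F(y)_x-\eps y_{xx}=-\eps\,D^2\tilde g(u)(u_x,u_x).
\end{equation}
Let $\mathbb S^\eps$ be the semigroup of~\eqref{eq:y} with zero right hand side, to which \textbf{(V1)} applies. The curve $Y(t)=\mathbb S^\eps_{T-t}\,y(t)$ satisfies
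\[
\|Y(t+h)-Y(t)\|_{L^1}\le L\,\|y(t+h)-\mathbb S^\eps_hy(t)\|_{L^1}.
\]
Since $y(t)$ is smooth with integrable derivatives, the last norm is $O(h)$ uniformly in $t$, and it equals $h\,\eps\|D^2\tilde g(u)(u_x,u_x)\|_{L^1}+o(h)$ as $h\to0+$. Integrating as in~\cite[Theorem~2.9]{Br}, we get
\[
\|y(T)-\mathbb S^\eps_Ty(0)\|_{L^1}\le C\,\D^\eps .
\]
By \textbf{(V1)}, $y(T)\to\tilde g(S_Tu_o)$ and $\mathbb S_T^\eps y(0)\to\tilde g(\tilde S_Tu_o)$ in $L^1_{\rm loc}$. This gives the first claim.

For~\eqref{eq:mass}, integrate~\eqref{eq:y} on $[0,T]\times\R$ and use the convergence in $L^1$, together with the conservation identity
\[
\int\big(\tilde g(\tilde S_Tu_o)-\tilde g(u_o)\big)dx=T\big(\tilde f(u_o(-\infty))-\tilde f(u_o(+\infty))\big).\qedhere
\]
\end{proof}

The proof above does not use the decomposition in \textbf{(V2)}, so it holds for any fixed $\hat t>0$. The next lemmas estimate $\D^\eps$ and involve only the first system.

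Fix $c_0>0$ such that the intervals $J_i=[\lambda_i(\bar u)-c_0,\lambda_i(\bar u)+c_0]$ are at mutual distance at least $c_0$. For small $\delta$, the interval $J_i$ contains $\lambda_i^\eps$ and all the values of $\lambda_i$ met below.

\begin{lemma}\label{lem:W}
For each $i$ there is a function $W_i$, Lipschitz on $[0,T]\times\R$, such that $0\le W_i\le C\delta$, $\|\partial_xW_i(t)\|_{L^2}\le C\|u_x(t)\|_{L^2}$ and, almost everywhere,
\begin{equation}\label{eq:W}
\partial_tW_i+\lambda\,\partial_xW_i\le-\Sigma_i+C\eps|u_x|^2\qquad\text{for all }\lambda\in J_i .
\end{equation}
\end{lemma}

\begin{proof}
We use a kernel of the type introduced in~\cite[\S~7]{BB}. For $k>i$, let $\mathcal K(x)=\min\{1,e^{c_0x/\eps}\}$. Then $\mathcal K'\ge0$, $\|\mathcal K'\|_{L^1}=1$, and $\eps\,\mathcal K''*\varphi=c_0\,\mathcal K'*\varphi-c_0\varphi$ for all $\varphi\in L^1$. Set $Z_k=\mathcal K*|\alpha_k|$. By Kato's inequality,
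\[
\partial_t|\alpha_k|+\partial_x(\lambda^\eps_k|\alpha_k|)-\eps\,\partial^2_{xx}|\alpha_k|\le|\psi_k| .
\]
Convolving with $\mathcal K$, for any constant $\lambda\in J_i$ we obtain
\[
\partial_tZ_k+\lambda\,\partial_xZ_k\le\mathcal K'*\big((\lambda+c_0-\lambda_k^\eps)|\alpha_k|\big)-c_0|\alpha_k|+\|\psi_k(t)\|_{L^1}\le-c_0|\alpha_k|+\|\psi_k(t)\|_{L^1}.
\]
For $k<i$ the same bound holds with $\mathcal K(-x)$ in place of $\mathcal K(x)$. Define
\[
W_i=\frac1{c_0}\sum_{k\ne i}\Big(Z_k+\int_t^\infty\|\psi_k(t')\|_{L^1}\,dt'\Big).
\]
For fixed $\eps$ this function is Lipschitz, by the regularity in \textbf{(V1)} and \textbf{(V2)}. Moreover, \textbf{(V2)} gives $|\alpha_k|\le C|u_x|$ and $|l_k\cdot u_x-\alpha_k|\le C\eps|u_x|^2$. All claims follow.
\end{proof}

\begin{lemma}\label{lem:rel}
Under \textbf{(H1)}, $\limsup_{\eps\to0}\D^\eps\le C\,\Theta_{CT}(u_o)$.
\end{lemma}

\begin{proof}
Let $\mathrm{Lip}(z)\le c_1/T$ with $c_1$ small, and let $u_o-z\in L^2$. We show that $\limsup\D^\eps\le C\|u_o-z\|_{L^2}^2$.

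\step{1: A classical solution.}
After a projection, $|z-\bar u|\le\delta$. After a mollification, which increases $\|u_o-z\|_{L^2}$ by an arbitrarily small amount, all derivatives of $z$ are in $L^2$, because $z$ is the sum of a $BV$ function and an $L^2$ function.

If $c_1$ is small, the problem $U_t+A(U)U_x=0$, $U(0)=z$, has a smooth solution on $[0,T]$ with
\[
|U-\bar u|\le C\delta,\qquad |U_x|\le C/T .
\]
This is classical, see~\cite[Chapter~3]{Br}. Indeed, along an $i$--characteristic the derivative of $l_i(U)\cdot U_x$ is $\OO|U_x|^2$, and that of $l_i(U)\cdot(U-\bar u)$ is $\OO|U_x||U-\bar u|$. The usual energy estimates, with symmetrizer $\sum_il_i\otimes l_i$, show that $U_x$ and $U_{xx}$ stay bounded in $L^2$. In particular, $u(t)-U(t)\in L^2$.

\step{2: Approximate relative entropies.}
For states $u,U$ near $\bar u$, define $\zeta(u,U)\in\R^n$ by
\[
u=\exp(\zeta_nr_n)\circ\dots\circ\exp(\zeta_1r_1)\,U ,
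\]
so that $|\zeta|$ is comparable to $|u-U|$. Set $\eta_i=\zeta_i^2/2$ and $d_k^2=\sum_{j\ne k}\zeta_j^2$. Let $\sigma\mapsto\gamma(\sigma)$ be the integral curve of $r_i$ through $u$, parametrized by the value of $\zeta_i(\cdot,U)$. Define
\[
q_i=\int_0^{\zeta_i}\sigma\,\lambda_i(\gamma(\sigma))\,d\sigma=b_i\,\eta_i,\qquad
b_i=2\int_0^1\theta\,\lambda_i(\gamma(\theta\zeta_i))\,d\theta .
\]
The function $b_i$ is smooth, takes values in $J_i$ and satisfies $b_i(U,U)=\lambda_i(U)$. We claim that
\begin{equation}\label{eq:def}
\big(D_uq_i-D_u\eta_i\,A(u)\big)r_k(u)=\OO\,d_k^2,\qquad
D_Uq_i-D_U\eta_i\,A(U)=\OO|\zeta|^2 .
\end{equation}
For $k=i$, the first expression vanishes by construction. For $k\neq i$, it equals
\[
(b_i-\lambda_k)\,\zeta_i\,D_u\zeta_i\cdot r_k+\eta_i\,D_ub_i\cdot r_k .
\]
Here $|\zeta_i|\le d_k$. The set $\{d_k=0\}$ is the integral curve of $r_k$ through $U$, and $\zeta_i$ vanishes on it. Hence $D_u\zeta_i\cdot r_k=\OO d_k$, which proves the first bound.

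The second expression equals $\zeta_i\,D_U\zeta_i\,(b_i\,\mathrm{Id}-A(U))+\eta_iD_Ub_i$. At $u=U$ we have $D_U\zeta_i=-l_i(U)$, so $D_U\zeta_i\,(b_i\,\mathrm{Id}-A(U))$ vanishes there. This proves~\eqref{eq:def}.

Now evaluate these functions along $u(t,x)$ and $U(t,x)$. By the chain rule,
\begin{multline*}
\partial_t\eta_i+\partial_xq_i-\eps\,\partial^2_{xx}\eta_i+\eps(\partial_x\zeta_i)^2
=\big(D_uq_i-D_u\eta_iA(u)\big)u_x+\big(D_Uq_i-D_U\eta_iA(U)\big)U_x\\
+\OO\,\eps\,|\zeta|\big(|u_x|^2+|U_x|^2+|U_{xx}|\big).
\end{multline*}
Note that $\sum_kd_k^2\,|l_k\cdot u_x|=2\sum_j\eta_j\Sigma_j$. By~\eqref{eq:def}, the right hand side is at most
\[
\mathcal R=C\sum_j\eta_j\Sigma_j+C\Big(\frac1T+\eps\Big)|\zeta|^2+C\delta\,\eps|u_x|^2+C\eps\big(|U_x|^2+|U_{xx}|^2\big).
\]

\step{3: The weighted estimate.}
Let $\omega_i=1+MW_i$ and $\mathcal H(t)=\sum_i\int\omega_i\eta_i\,dx$. The constant $M$ is chosen below, and $\delta$ is then taken so small that $\omega_i\le2$. Integrating by parts,
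\[
\mathcal H'\le\sum_i\int\Big(M\eta_i(\partial_tW_i+b_i\,\partial_xW_i)-\eps M\,\partial_xW_i\,\zeta_i\,\partial_x\zeta_i+2\mathcal R-\eps(\partial_x\zeta_i)^2\Big)dx .
\]
By~\eqref{eq:W}, the first term is at most $-M\eta_i\Sigma_i+CM\delta^2\eps|u_x|^2$. Fix $M$ so large that these terms absorb the sums $\sum_j\eta_j\Sigma_j$ coming from $\mathcal R$. By Lemma~\ref{lem:W}, the integral of the second term is at most $CM\delta\,\eps(\|u_x\|_{L^2}^2+\|U_x\|_{L^2}^2)$. Finally, $|\partial_x\zeta|^2\ge c|u_x|^2-C|U_x|^2$. For small $\delta$ we conclude that
\[
\mathcal H'+c\,\eps\|u_x\|_{L^2}^2\le C\Big(\frac1T+\eps\Big)\mathcal H+C\eps\big(\|U_x\|_{L^2}^2+\|U_{xx}\|_{L^2}^2\big).
\]
Gronwall's lemma gives $\D^\eps\le C\,\mathcal H(0)+o(1)\le C\|u_o-z\|_{L^2}^2+o(1)$.
\end{proof}

\begin{lemma}\label{lem:real}
For functions of bounded variation, $\Theta_t^-(w)\le96\,t\,V_3^-(w)$ and $\Theta_t(u)\le C\,t\,V_3(u)$.

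Moreover, if $w^j\to w$ in $L^1_{\rm loc}$ and $t_j\to t\in\left]0,+\infty\right]$, then $\Theta^-_t(w)\le\liminf_j\Theta^-_{t_j}(w^j)$. Here $\Theta^-_\infty$ is the squared $L^2$ distance from the nondecreasing functions.
\end{lemma}

\begin{proof}
The function $z(x)=\inf_{y\ge x}\big(w(y)+(y-x)/t\big)$ is admissible for $\Theta_t^-$, and $h=w-z\ge0$. Where $h(x)>0$, choose $y>x$ such that
\[
d(x):=w(x)-w(y)\ge\tfrac12h(x)+(y-x)/t .
\]
Then $[x,y]\subseteq B_x:=[x-t\,d(x),x+t\,d(x)]$. By Vitali's covering lemma, there are disjoint intervals $B_{x_j}$ such that every $B_x$ meets some $B_{x_j}$ with $d(x)\le2d(x_j)$. In that case $|x-x_j|\le3t\,d(x_j)$ and $h(x)\le4d(x_j)$. Hence
\[
\int h^2\,dx\le96\,t\sum_jd(x_j)^3\le96\,t\,V_3^-(w).
\]
For $\Theta_t$, apply the same argument to each component $w$ of $u$, with $z(x)=\inf_{y\in\R}\big(w(y)+|y-x|/(\sqrt n\,t)\big)$.

For the last claim, assume that the lower limit is finite and take almost minimizers $z^j$. Along a subsequence realizing it, $w^j-z^j$ converges weakly in $L^2$ to some $h$. Then $w-h$ is admissible for $\Theta^-_t$, and the claim follows from the weak lower semicontinuity of the norm.
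\end{proof}

\begin{lemma}\label{lem:rich}
Let \textbf{(H1)} and \textbf{(H3)} hold and fix $K>1$. For small $\delta$, with $C$ depending on $K$,
\begin{gather}
\frac1C\sum_{i\in\G}\Theta^-_{T/K}\big(w_i(u_o)\big)-o(1)\le\D^\eps\le C\sum_{i\in\G}\Theta^-_{KT}\big(w_i(u_o)\big)+o(1),\label{eq:D}\\
\eps\int_0^T\!\!\int\big(\partial_xw_i(u)\big)^2dx\,dt\le C\delta\,\D^\eps+o(1)\qquad\text{for }i\notin\G.\label{eq:LD}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\beta\in\left]1,2\right]$ with $\beta^3\le K$. Fix $i$ and a sign, and let $w=\pm w_i(u)$. Let $a(t,x,\xi)$ be the value of $\lambda_i$ at the state obtained from $u(t,x)$ by giving $\pm w_i$ the value $\xi$ and keeping the other Riemann coordinates fixed. We write $a(\xi)$ for short, and $a_x,a_\xi$ for the partial derivatives. Then
\begin{equation}\label{eq:w}
w_t+a(w)\,w_x=\eps w_{xx}+\OO\,\eps|u_x|^2,\qquad |a_x|\le C\,\Sigma_i .
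\end{equation}

Let $m$ be a positive $C^1$ function on an interval $[0,T']\subseteq[0,T]$, and let $\vartheta\in\{1,-1\}$. With $W=W_i$, set
\[
\omega=e^{\vartheta MW},\qquad\kappa=\frac{m}{\omega},\qquad
N(t)=\inf\Big\{\frac12\int\omega\,(w-z)^2dx\colon z_x\ge-\kappa\Big\},
\]
where the constraint is meant in the sense of distributions. The constant $M$ is fixed in Step~2, and $\delta$ is then taken so small that $e^{MW}\le\beta$. The constants in Steps~1 and~2 do not depend on $m$.

\step{1: The minimizer.}
Put $B=\int_0^x\kappa$ and $X=w+B$. The constraint says that $y=z+B$ is nondecreasing. We recall the classical formula for the projection on monotone functions.

In the variable $\mu=\int_0^x\omega$, let $P$ be a primitive of $X$ and let $P^{**}$ be its convex envelope. Since $w_x\to0$ as $|x|\to\infty$, the derivative $X_x$ is bounded below by a positive constant for large $|x|$. Hence $H=P-P^{**}\ge0$ is supported in an interval $\left]-R,R\right[$ of the $x$ axis, which can be taken independent of $t\in[0,T']$.

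The function $y=dP^{**}/d\mu$ is continuous and nondecreasing. It is constant on each component of $\{H>0\}$ and equals $X$ elsewhere. Thus $z=y-B$ and $h=w-z$ are Lipschitz in $x$, and
\begin{equation}\label{eq:kkt}
H_x=\omega h,\qquad z_x=-\kappa\ \text{ on }\{H>0\},\qquad h=0\ \text{ on }\{H=0\}.
\end{equation}
For any nondecreasing $\bar y$ we have $\int\omega h\,(\bar y-y)\,dx=-\int H\,d\bar y\le0$. Therefore $y$ minimizes $\frac12\int\omega(X-\bar y)^2dx$, both on $\R$ and on $[-R,R]$, and $N=\frac12\int\omega h^2dx$.

On a component $\left]x_1,x_2\right[$ of $\{H>0\}$, the function $z$ decreases from $w(x_1)$ to $w(x_2)$. Hence $z$ stays in the range of $w$, and $\int_{x_1}^{x_2}\kappa\,dx\le C\delta$. At each time, $\kappa$ varies by at most a factor $2$, so
\begin{equation}\label{eq:small}
|h|\le C\delta,\qquad \kappa H\le C\delta\,\kappa\,(x_2-x_1)\le C\delta^2 .
\end{equation}

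\step{2: The derivative of $N$.}
On $[-R,R]$, the set of competitors $\bar y$ does not depend on $t$, while $\omega$ and $X$ are Lipschitz. Hence $N$ is Lipschitz. At almost every time, its derivative is obtained by keeping the minimizer $y$ frozen, because the frozen functional touches $N$ from above. Using~\eqref{eq:kkt},
\begin{equation}\label{eq:Nprime}
N'=\int\big(\tfrac12\omega_th^2+\omega h\,(w_t+B_t)\big)dx=\int\big(\tfrac12\omega_th^2+\omega h\,w_t-H\kappa_t\big)dx .
\end{equation}
We substitute $w_t$ from~\eqref{eq:w}. Set
\[
q=\int_z^w(\xi-z)\,a(\xi)\,d\xi=\tfrac12\,b\,h^2,\qquad G=\int_z^w\big(a(\xi)-a(z)\big)d\xi ,
\]
where $b\in J_i$ by the mean value theorem. Note that $|G|\le Ch^2$ and that $G$ has the sign of $a_\xi$. Since $z_x=-\kappa$ wherever $h\ne0$,
\[
q_x=h\,a(w)\,w_x+\kappa\big(h\,a(z)+G\big)+\OO\,h^2\Sigma_i .
\]
Multiply by $\omega$ and integrate by parts, using $\omega\kappa=m$ and~\eqref{eq:kkt}:
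\begin{align*}
-\int\omega h\,a(w)\,w_x\,dx={}&\int\tfrac12h^2\big(b\,\omega_x+\OO\,\omega\,\Sigma_i\big)dx+m\int G\,dx\\
&-\int H\big(a(z)\,\kappa_x+\kappa\,a_x(z)-\kappa^2a_\xi(z)\big)dx .
\end{align*}
We have $h_x=w_x+\kappa$ on $\{H>0\}$ and $h_x=0$ almost everywhere else. Thus, by Lemma~\ref{lem:W} and~\eqref{eq:small},
\begin{align*}
\eps\int\omega h\,w_{xx}\,dx&=-\eps\int_{\{H>0\}}(\omega w_x^2+m\,w_x)\,dx-\eps\int\omega_xh\,w_x\,dx\\
&=-\eps\int_{\{H>0\}}\omega w_x^2\,dx+\OO\big(\eps m+M\delta\,\eps\|u_x\|_{L^2}^2\big).
\end{align*}
Insert these identities in~\eqref{eq:Nprime}. After multiplication by $\vartheta$, the terms containing $\Sigma_i$ or the derivatives of $W$ add up to
\[
\int\tfrac12\omega h^2\big(M(W_t+b\,W_x)+\OO\Sigma_i\big)dx+\int\kappa H\big(M(W_t+a(z)W_x)+\OO\Sigma_i\big)dx .
\]
Fix $M$ larger than the two bounds $\OO$, which do not depend on it. By~\eqref{eq:W} and~\eqref{eq:small}, this sum is at most $C\delta^2\eps\|u_x\|_{L^2}^2$. We have proved that, for almost every $t$,
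\begin{multline}\label{eq:key}
\vartheta\Big[N'-m\int G\,dx+\int\kappa H\Big(\frac{m'}m-a_\xi(z)\,\kappa\Big)dx+\eps\int_{\{H>0\}}\omega w_x^2\,dx\Big]\\
\le C\delta\,\eps\|u_x\|_{L^2}^2+C\eps m .
\end{multline}

\step{3: The upper bound.}
Take $\vartheta=1$ and $T'=T$, so that $1\le\omega\le\beta$ and $m/\beta\le\kappa\le m$. Almost everywhere on $\{H=0\}$ we have $w_x=z_x\ge-m$. Hence, denoting the negative part by $[\,\cdot\,]^-$,
\begin{equation}\label{eq:aux}
\eps\int([w_x]^-)^2dx\le\eps\int_{\{H>0\}}\omega w_x^2\,dx+C\eps m,\qquad
N(0)\le\Theta^-_{\beta/m(0)}\big(w(0)\big).
\end{equation}

Suppose first that $i\in\G$ and $w=w_i(u)$. For small $\delta$, $1/\beta\le a_\xi\le\beta$. Choose
\[
m(t)=\frac1{\beta(\beta T-t)} .
\]
Then $m'/m=\beta m\ge a_\xi\kappa$, so the integral containing $\kappa H$ in~\eqref{eq:key} is nonnegative. Also, $m\int G\,dx\le CmN$, the integral $\int_0^Tm\,dt$ depends only on $\beta$, and $\beta/m(0)\le KT$. Gronwall's lemma and~\eqref{eq:aux} yield
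\begin{equation}\label{eq:neg}
\eps\int_0^T\!\!\int([w_x]^-)^2dx\,dt\le C\,\Theta^-_{KT}\big(w_i(u_o)\big)+C\delta\,\D^\eps+o(1).
\end{equation}
Here we used that $w(0)-w_i(u_o)\to0$ in $L^2$ and that $(\Theta^-_{KT})^{1/2}$ is $1$--Lipschitz for the $L^2$ distance.

In the remaining cases, either $i\in\G$ and $w=-w_i(u)$, or $i\notin\G$ and the sign is arbitrary. Then $a_\xi\le0$ and $G\le0$. Choose the constant $m=\eps^{-1/2}$. The second and third terms in the bracket in~\eqref{eq:key} are nonnegative, and $N(0)\le C\sqrt\eps$ by Lemma~\ref{lem:real}. Therefore
\begin{equation}\label{eq:pos}
\eps\int_0^T\!\!\int([w_x]^-)^2dx\,dt\le C\delta\,\D^\eps+C(1+T)\sqrt\eps .
\end{equation}
This proves~\eqref{eq:LD}. Now add~\eqref{eq:neg} and~\eqref{eq:pos} over all families and both signs. The left hand sides sum to at least $c\,\D^\eps$. For small $\delta$, we obtain the upper bound in~\eqref{eq:D}.

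\step{4: The lower bound.}
Let $i\in\G$, $w=w_i(u)$ and $\vartheta=-1$, so that $1/\beta\le\omega\le1$ and $m\le\kappa\le\beta m$. Choose
\[
m(t)=\frac\beta{T-t},\qquad T'=T-\eps .
\]
Now $G\ge0$ and $m'/m=m/\beta\le a_\xi\kappa$. Hence~\eqref{eq:key} gives $N'\ge-C\eps\|u_x\|_{L^2}^2-C\eps m$, and
\[
\frac1{2\beta}\,\Theta^-_{T/\beta^2}\big(w(0)\big)\le N(0)\le N(T')+C\,\D^\eps+C\eps\ln(T/\eps).
\]
By Lemma~\ref{lem:real}, $N(T')\le\Theta^-_{\eps/\beta}(w(T'))\le C\eps$. Since $\beta^2\le K$, the lower bound in~\eqref{eq:D} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
We first prove the upper bounds, one of which is needed for the lower bounds.

\step{1: Upper bounds.}
Lemma~\ref{lem:comp} gives~\eqref{eq:m1} when combined with Lemma~\ref{lem:rel}, and~\eqref{eq:m2} when combined with~\eqref{eq:D}. The competitor $z=\bar u$ gives~\eqref{eq:c2}.

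For~\eqref{eq:c1} and~\eqref{eq:c3}, replace $u_o$ outside $I_0$ by the constants $u_o(a+)$ and $u_o(b-)$. This changes neither solution on $I_t$. Then apply~\eqref{eq:m1}, respectively~\eqref{eq:m2}, and Lemma~\ref{lem:real}.

\step{2: The lower bound for data that are constant near $\pm\infty$.}
By \textbf{(H4)}, a linear combination $\eta$ of the components of $\tilde g$ satisfies $D^2\eta(r_i,r_i)\ge c$ near $\bar u$ for all $i\in\G$. By~\eqref{eq:diag},
\[
D^2\eta(u)(u_x,u_x)\ge c\,|u_x|^2-C\sum_{i\notin\G}\big(\partial_xw_i(u)\big)^2 .
\]
Together with~\eqref{eq:mass} and~\eqref{eq:LD}, this gives $(c-C\delta)\D^\eps\le C\,\E_T(u_o)+o(1)$. Now~\eqref{eq:m3} follows from~\eqref{eq:D}.

\step{3: General data.}
Let $u_o^R$ equal $u_o$ on $\left]-R,R\right[$, extended by its one--sided limits at $\pm R$. Use finite propagation speed on $\{|x|<R-\hat\lambda T\}$ and~\eqref{eq:c1} on the two remaining half lines:
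\[
\E_T(u_o^R)\le\E_T(u_o)+C\,T\,\tv\big(u_o;\{|x|>R-2\hat\lambda T\}\big)^3 .
\]
Apply Step~2 to $u_o^R$ and let $R\to+\infty$. The semicontinuity in Lemma~\ref{lem:real} gives~\eqref{eq:m3} for $u_o$.

Letting $t\to+\infty$ in~\eqref{eq:m3}, the same lemma gives~\eqref{eq:c4}, because the only nondecreasing function in $L^2(\R)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
Take $g=(\rho,\rho v,\rho s)$ and $\tilde g=(\rho,\rho v,\frac12\rho v^2+\rho e)$. By \textbf{(e)} and \textbf{(p)}, conditions \textbf{(H1)} and \textbf{(H2)} hold, with eigenvalues $v$ and $v\pm\sqrt{\partial_\rho p}$; see the computation in~\cite[Lemma~3.1]{CG}.

Let $(\rho^\eps,j^\eps)$, with $j=\rho v$, be the viscous solution of the isentropic system given by \textbf{(V2)}, and let $\D^\eps$ be its dissipation. Then $(\rho^\eps,j^\eps,\bar s\rho^\eps)$ solves the viscous version of~\eqref{eq:mm}, \eqref{eq:ent}, since the third equation is $\bar s$ times the first. Hence $\E_t^{\rm is}=\E_t(\rho_o,v_o,\bar s)$, and~\eqref{eq:e1} follows from Corollary~\ref{cor:main}. Lemma~\ref{lem:comp} also gives $\E^{\rm is}_T\le C\liminf\D^\eps$.

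On the plane $\{\rho s=\bar s\rho\}$, the third component of $\tilde g$ is $j^2/(2\rho)+\rho\,e(\rho,\bar s)$. Its Hessian in $(\rho,j)$ is positive definite, because $\partial^2_{\rho\rho}(\rho e)=\partial_\rho p/\rho>0$. Thus~\eqref{eq:mass} yields $\limsup\D^\eps\le C\,\E^{\rm is}_T$ for data that are constant near $\pm\infty$.

If $\partial^2_{\rho\rho}(\rho p)>0$, then $\Gamma>0$ and the isentropic system satisfies \textbf{(H3)} with $\G=\{1,2\}$ and the coordinates $w_1,w_2$. Applying Lemma~\ref{lem:rich} to this $2\times2$ system gives the upper bound in~\eqref{eq:e2}, and the lower bound for data that are constant near $\pm\infty$. General data and the limit $t\to+\infty$ are treated as in Step~3 of the previous proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The second row of $A(u)$ is $(u_3,u_2,u_1)$. Therefore
\[
\mathbf e_2\cdot r_1(u)=-u_3+\OO|u|^2,\qquad \mathbf e_2\cdot r_3(u)=u_1+\OO|u|^2 .
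\]
For small $\sigma>0$, let $u^m=\exp(\sigma r_3)\,0$ and $u^+=\exp(\sigma r_1)\,u^m$. Let $u_o$ equal $0$ for $x<0$, $u^m$ for $0\le x<1$ and $u^+$ for $x\ge1$. Each jump is solved by one rarefaction, and $\mathbf e_2\cdot u^+=-\sigma^2+\OO\sigma^3$.

Let $u_*$ be the Riemann datum with states $0$ and $u^+$, and let $\sigma_1,\sigma_2,\sigma_3$ be the sizes of its waves for the first system. Then $\sigma_1,\sigma_3=\sigma+\OO\sigma^2$ and $\sigma_2=\OO\sigma^2$. This time the $1$--wave precedes the $3$--wave, so
\[
\mathbf e_2\cdot u^+=\sigma_2+\sigma^2+\OO\sigma^3 .
\]
It follows that $\sigma_2=-2\sigma^2+\OO\sigma^3<0$, so $S_tu_*$ contains a $2$--shock.

This shock strictly dissipates the entropy $|u|^2/2$, see~\cite[\S~8.5]{D}. Hence $S_tu_*$ is not a weak solution to the second system. By self-similarity, $\E_t(u_*)=t\,\E_1(u_*)$ with $\E_1(u_*)>0$. Both semigroups are Lipschitz, so $|\E_t(u_o)-\E_t(u_*)|\le C\|u_o-u_*\|_{L^1}$ for all $t$. Therefore $\E_t(u_o)/t\to\E_1(u_*)>0$.
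\end{proof}

\end{document}
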